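# Unipotent representations, categorical centres and hard Lefschetz

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $G$ is a connected adjoint semisimple group over $\mathbf k=\bar{\mathbf F}_p$, with flag variety $\mathcal B$, Weyl group $W$ and split Frobenius map $F_0$ over $\mathbf F_p$. We fix an automorphism $\alpha$ of $G$ commuting with $F_0$ and write $\epsilon$ for the induced automorphism of $W$; if $\epsilon=1$ we take $\alpha=1$. We also fix a two-sided cell $\mathbf c$ with $\epsilon(\mathbf c)=\mathbf c$ and an arbitrary integer $s$. Put $\sigma=\alpha F_0^s$ and $\Gamma=\mathrm{Ad}(G)\sigma$. This is the variety $G_{\epsilon,s}$ of [L5].

Two semisimple categories belong to $\mathbf c$. One is the monoidal category $\mathcal C$ of perverse sheaves on $\mathcal B^2$ under truncated convolution [L3]. The other is a category $\mathcal A$ of perverse sheaves on $\Gamma$. Its simple objects are unipotent character sheaves when $s=0$ and unipotent representations of $G^\sigma$ when $s>0$. Lusztig's theorem [L5, 6.3] says that

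(a) *truncated restriction is an equivalence from $\mathcal A$ to the $\epsilon$-centre of $\mathcal C$.*

We give a short proof of (a), for the same functor and for all $\epsilon$ and $s$ (Theorem 4.2).

The proof in [L5] extends that of [L4], which treats $\epsilon=1$, $s=0$. An analogue of that case for $D$-modules is in [BFO]. Lusztig's argument starts from the multiplicity formula, orthogonality relations and disjointness theorem of [L1, 3.8, 3.9, 6.17], and from their counterparts for character sheaves. It then obtains an adjunction formula from a second truncated convolution, defined on the varieties $G_{\epsilon,s}$.

For $\epsilon=1$ and $s>0$, Reeves [R] has recently constructed an equivalence of the same shape by $(\infty,2)$-categorical methods. He starts from the categorical trace of Frobenius on the Hecke category ([Et], [Z]). The comparison of his equivalence with the functor in (a) is left open there.

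**0.2.** Our inputs are weights, the decomposition and relative hard Lefschetz theorems, and standard properties of the $\mathbf a$-function. We need no character theory, no convolution on $\Gamma$ and no higher categories. We do not assume that $\mathcal C$ is rigid or that its centre is semisimple.

We divide by the cells below $\mathbf c$ and observe that truncated restriction is then the largest semisimple quotient of a top cohomology object. This makes the adjunction formal. A single Lefschetz operator bounds the degrees in which induction lives (2.2), shows that truncation loses no simple object (2.3), and identifies the half-braiding on an induced object (3.3). The main geometric computation is one application of Verdier duality (1.4).

Several ingredients are borrowed. The functors $\zeta,\chi$, the isomorphisms in 1.2, and the kernel $\Xi$ with its top weight part come from [L4], [L5]. The argument in 1.5 follows an idea of [MV], [Gi]; see also [Gr]. Cell subquotients are used in [BFO] and [R]. The construction in 3.1 is the one by which Elias and Williamson [EW], following a suggestion of Ostrik, derive rigidity from hard Lefschetz. The final comparison with the adjoint of the forgetful functor of the centre follows [ENO], [BFO], [L4]. All of these steps are proved below. In the proofs, [L5] is cited only to match definitions.

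**0.3.** *Notation.* Put $\nu=\dim\mathcal B$, $\rho=\mathrm{rk}\,G$ and $b=\nu+\rho$, so that $\dim\Gamma=\nu+b$. We replace varieties by their perfections. This does not change étale sheaves, and it makes $\sigma$ an automorphism of $G$ and of $\mathcal B$.

We write $D(X)$ for the bounded derived category of constructible $\bar{\mathbf Q}_l$-sheaves, $l\ne p$. A *constituent* of a complex is a composition factor of one of its perverse cohomology sheaves ${}^pH^i$. In formulas, substitution of variables denotes inverse image and $\int$ denotes direct image with compact supports. The *head* $\mathrm{hd}\,N$ of an object of finite length is its largest semisimple quotient.

We use the following results of [BBD, 5.1.14, 5.3.5, 5.3.8, §5.4].

(a) Direct image with compact supports does not raise weights. Proper direct image and smooth inverse image preserve purity. If $S$ has weights $\le n$, or is pure of weight $n$, the same holds for each ${}^pH^i(S)[-i]$. A mixed perverse sheaf has an increasing weight filtration. A pure complex is, over $\mathbf k$, a direct sum of shifted simple perverse sheaves.

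(b) If $\pi$ is projective, $\eta$ is a relatively ample class and $P$ is pure and perverse, then $\eta^i:{}^pH^{-i}\pi_*P\to{}^pH^i\pi_*P$ is an isomorphism for $i\ge0$.

Morphisms are taken over $\mathbf k$ and Tate twists are omitted. When we discuss weights we work over a sufficiently large finite field. The shifts in the definitions of $C_w,Y_w,\chi,\Xi$ below, and the shift $[2a]$, then carry the twists that make them preserve weights.

## Contents

1. Induction and restriction.
2. Passage to a cell.
3. The composition $\underline\zeta\,\underline\chi$.
4. Equivalence with the $\epsilon$-centre.

## 1. Induction and restriction

**1.1.** The category $D(\mathcal B^2)$ is monoidal under
$$(L*M)(B_1,B_3)=\int_{B_2}L(B_1,B_2)\otimes M(B_2,B_3).$$
For $w\in W$, let $\mathbf L_w$ be the simple perverse sheaf attached to the $G$-orbit $\mathcal O_w\subset\mathcal B^2$, of dimension $\nu+|w|$. Let $a$ be the value of the $\mathbf a$-function on $\mathbf c$. We set
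$$C_w=\mathbf L_w[-\nu],\qquad Y_w=C_w[a].$$
The object $C_1$ is the unit. The $C_w$ and their products are pure of weight $0$, and they multiply as the Kazhdan–Lusztig basis does. Let $\preceq$ be the two-sided preorder, with $1$ as largest element. We need two facts from [L2, §§13–15, 18.3].

(a) *If $C_z[k]$ is a summand of $C_x*C_y$, then $z\preceq x$ and $z\preceq y$. If moreover $z\in\mathbf c$, then $|k|\le a$, with equality only if $x,y\in\mathbf c$.*

(b) *If $z\in\mathbf c$, then $z^{-1}\in\mathbf c$, and there is $d\in\mathbf c$ such that $C_z[a]$ and $C_z[-a]$ are summands of $C_d*C_z$.*

Recall also that $C_{w^{-1}}$ is a left and right dual of $C_w$. For a simple reflection this is Poincaré duality for a $\mathbf P^1$-bundle. In general, $C_w$ is the only indecomposable summand of the product along a reduced word for $w$ that is not a shift of some $C_u$ with $|u|<|w|$. Summands of dualizable objects are dualizable, so the assertion follows by induction on $|w|$.

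Thus $Y=Y_w$ has dual $Y^\vee=C_{w^{-1}}[-a]$. We write $\mathrm{coev}:C_1\to Y*Y^\vee$ for the coevaluation. The *adjoint* of $\phi:S*Y\to S'$ is
$$\phi'=(\phi*1)(1*\mathrm{coev}):S\to S'*Y^\vee .$$

**1.2.** Define $\pi:\Gamma\times\mathcal B\to\Gamma$ and $f:\Gamma\times\mathcal B\to\mathcal B^2$ by $\pi(F,B)=F$ and $f(F,B)=(B,FB)$. After the change of variable $B\mapsto\sigma B$, the map $f$ becomes $(g,B)\mapsto(B,gBg^{-1})$, which is smooth of relative dimension $b$. Hence $\zeta=f_!\pi^*$ has the right adjoint $\chi=\pi_*f^*[2b]$. Explicitly,
$$\zeta K(B,B')=\int_{F:\,FB=B'}K(F),\qquad \chi L(F)=\int_BL(B,FB)[2b].$$
The counit
$$e:\ \zeta\chi L(B,B')=\int_{F,B'':\,FB=B'}L(B'',FB'')[2b]\longrightarrow L(B,B')$$
is restriction to $B''=B$ followed by the trace map of $f$.

Put ${}^\epsilon Y=(\sigma\times\sigma)^*Y$. This defines a monoidal functor with ${}^\epsilon C_w=C_{\epsilon^{-1}(w)}$. For $Y$ in the equivariant derived category $D_G(\mathcal B^2)$, equivariance gives an isomorphism $Y(FB,FB')\cong{}^\epsilon Y(B,B')$ on $\Gamma\times\mathcal B^2$. It is natural in $Y$ and compatible with convolution.

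The complexes $\zeta K*Y$ and ${}^\epsilon Y*\zeta K$ are given by $\int_FK(F)\otimes Y(FB,B')$ and $\int_FK(F)\otimes{}^\epsilon Y(B,F^{-1}B')$. So we obtain isomorphisms, natural in $K$ and $Y$,
$$\beta_Y:\zeta K*Y\xrightarrow{\sim}{}^\epsilon Y*\zeta K,\qquad \beta_{X*Y}=(1*\beta_Y)(\beta_X*1).\tag{a}$$
Similarly, substituting $B'=FB''$ in $\int_{B,B'}M(B,B')\otimes Y(B',FB)$ gives an isomorphism, natural in $M\in D(\mathcal B^2)$,
$$\chi(M*Y)\cong\chi({}^\epsilon Y*M).\tag{b}$$

For $L\in D(\mathcal B^2)$ we put
$$\gamma_Y=(1*e)\beta_Y:\ \zeta\chi L*Y\to{}^\epsilon Y*L .$$
We denote the adjoint of $\gamma_{Y_w}$ by
$$\kappa_w:\ \zeta\chi L\to{}^\epsilon Y_w*L*Y_w^\vee .$$
Both morphisms are natural in $L$.

**1.3.** Fix an ample class on $\mathcal B$. Multiplication by this class in the second variable is a natural morphism $r=r_L:L\to L[2]$ on $D(\mathcal B^2)$. It satisfies $r_{M*L}=1*r_L$. For $i\ge0$ we have isomorphisms
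$$r^i*1:\ {}^pH^{\nu-i}(C_x*C_y)\xrightarrow{\sim}{}^pH^{\nu+i}(C_x*C_y),\tag{a}$$
$$\chi(r^i):\ {}^pH^{-\rho-i}(\chi C_w)\xrightarrow{\sim}{}^pH^{-\rho+i}(\chi C_w).\tag{b}$$
Indeed, the two integrands are pure and lie in the single perverse degrees $\nu$ and $-\rho$ respectively. The class is ample in the variable of integration, which is $B_2$ in (a) and may be taken to be $FB$ in (b). So 0.3(b) applies. Note also that $\chi C_w$ is pure of weight $0$.

For $Q\in D(\mathcal B^4)$ and $L\in D(\mathcal B^2)$ we write
$$Q\langle L\rangle(B_1,B_4)=\int_{B_2,B_3}Q(B_1,B_2,B_3,B_4)\otimes L(B_2,B_3).$$
Then $(P\boxtimes P')\langle L\rangle=P*L*P'$. Also $\zeta\chi L=\Xi\langle L\rangle$, where
$$\Xi=\vartheta_!\bar{\mathbf Q}_l[2b],\qquad \vartheta:\Gamma\times\mathcal B^2\to\mathcal B^4,\quad(F,B_1,B_2)\mapsto(B_1,B_2,FB_2,FB_1).$$

**Proposition 1.4.** (a) *$\Xi$ is an iterated extension of complexes $C_u\boxtimes C_v[k]$ with $k\ge0$.*

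(b) *Each $\kappa_w$ is induced by a morphism $\Xi\to{}^\epsilon Y_w\boxtimes Y_w^\vee$ independent of $L$. These morphisms identify $\bigoplus_{w\in W}{}^\epsilon Y_w\boxtimes Y_w^\vee$ with the head of ${}^pH^{2\nu}(\Xi)[-2\nu]$.*

*Proof.* The map $\vartheta$ is equivariant for $G\times G$. The orbits of this group on $\mathcal B^2\times\mathcal B^2$ are the $\mathcal O_u\times\mathcal O_v$, and the stabilizers are connected. So all constituents of $\Xi$ have the form $\mathbf L_u\boxtimes\mathbf L_v=C_u\boxtimes C_v[2\nu]$.

Let $p_1,p_2:\mathcal B^4\to\mathcal B^2$ be the projections to $(B_1,B_2)$ and $(B_4,B_3)$. The Verdier dual of $C_w$ is $C_w[2\nu]$, so
$$C_u\boxtimes C_{w^{-1}}=R\mathcal Hom(p_2^*C_w,p_1^!C_u)[-2\nu].$$
Now $p_1\vartheta$ is the projection with fibre $\Gamma$, and $(p_2\vartheta)^*C_w=\bar{\mathbf Q}_l\boxtimes{}^\epsilon C_w$. Therefore
$$\begin{aligned}\mathrm{Hom}(\Xi,C_u\boxtimes C_{w^{-1}}[k])&=\mathrm{Hom}\big((p_2\vartheta)^*C_w,(p_1\vartheta)^!C_u[k-2\nu-2b]\big)\\&=\mathrm{Hom}_{\Gamma\times\mathcal B^2}(\bar{\mathbf Q}_l\boxtimes{}^\epsilon C_w,\bar{\mathbf Q}_l\boxtimes C_u[k]).\end{aligned}$$
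This vanishes for $k<0$. For $k=0$ it is a line if $C_u={}^\epsilon C_w$, and zero otherwise. The vanishing shows that ${}^pH^i\Xi=0$ for $i>2\nu$, which is (a). The case $k=0$ shows that any family of nonzero morphisms $\Xi\to{}^\epsilon Y_w\boxtimes Y_w^\vee$ identifies the head as in (b).

To construct such a family, treat $(B_2,B_3)$ as a parameter. The morphism $\kappa_w$ is composed of $\mathrm{coev}$, the change of variables $\beta$, a restriction to a closed subvariety, and a trace map. Each of these is defined in the presence of parameters. By base change and the projection formula, each commutes with tensoring by a complex on the parameter space and integrating over that space.

Apply $\kappa_w$ with parameters to the constant sheaf $\delta$ on $\{B_1=B_2,\ B_3=B_4\}$. This gives a morphism
$$\Xi=\zeta\chi\delta\to{}^\epsilon Y_w*\delta*Y_w^\vee={}^\epsilon Y_w\boxtimes Y_w^\vee .$$
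Since $\delta\langle L\rangle=L$, it induces $\kappa_w$ for every $L$.

To see that it is nonzero, take $L=\zeta K$ with $K$ the skyscraper sheaf at $\sigma$. Then $e$ has a section, by adjunction. Also $L$ is the constant sheaf on the graph of $\sigma$, so ${}^\epsilon Y_w*L\ne0$. Hence $\gamma_{Y_w}\ne0$ and $\kappa_w\neq0$. ∎

We call a simple perverse sheaf on $\Gamma$ *unipotent* if it is a constituent of some $\chi C_w$.

**Proposition 1.5.** *Let $A$ be unipotent. There is a unique two-sided cell $\mathbf c_A$ such that $A$ is a constituent of $\chi C_z$ for some $z\in\mathbf c_A$, and $\mathbf c_A\preceq w$ whenever $A$ is a constituent of $\chi C_w$. All constituents of $\zeta A$ have the form $\mathbf L_u$ with $u\preceq\mathbf c_A$.*

*Proof.* Suppose that $A$ is a constituent of $\chi C_w$. By purity there is a split injection $A\to\chi C_w[k]$ for some $k$. So $\zeta A$ is a summand of $\zeta\chi C_w[k]$. By 1.4(a) and 1.1(a), its constituents have the form $\mathbf L_u$ with $u\preceq w$.

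The split injection factors through the unit $A\to\chi\zeta A$, which is therefore split as well. Hence $A$ is a constituent of $\chi C_z$ for some constituent $\mathbf L_z$ of $\zeta A$. By the first paragraph, the cell of $z$ has all the stated properties. Uniqueness is clear. ∎

The property defining $\mathbf c_A$ is the one recorded in [L5, 1.3(b)], so $\mathbf c_A$ is the cell that Lusztig attaches to $A$.

## 2. Passage to a cell

**2.1.** Let $D^{\preceq}(\mathcal B^2)$ consist of the complexes whose constituents are $\mathbf L_w$ with $w\preceq\mathbf c$. Let $D^{\preceq}(\Gamma)$ consist of those whose constituents are unipotent $A$ with $\mathbf c_A\preceq\mathbf c$. Define $D^\prec$ in the same way, using the cells strictly below $\mathbf c$. In both cases let $\bar D=D^\preceq/D^\prec$ be the Verdier quotient.

By 1.1(a) and 1.5, the functors $\zeta$, $\chi$ and convolution with any $C_w$ preserve $D^\preceq$ and $D^\prec$. They pass to the quotients, together with their adjunctions and the natural transformations of Section 1. From now on, Hom is taken in $\bar D$.

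The perverse t-structure induces a t-structure on $\bar D$ whose heart is the Serre quotient of the perverse hearts. (To see this general fact, represent a morphism by a roof $S\leftarrow S'\to S''$. If $S\in{}^pD^{\le0}$, one may replace $S'$ by ${}^p\tau_{\le0}S'$. If also $S''\in{}^pD^{\ge0}$, the second arrow then factors through ${}^pH^0S'$.)

We *renumber* these t-structures so that the simple objects of the two hearts are
$$Y_z=\mathbf L_z[a-\nu]\quad(z\in\mathbf c),\qquad\qquad A[2a+\rho]\quad(\mathbf c_A=\mathbf c).$$
The symbols $H^i$ and $\bar D^{\le i}$ refer to the new numbering. Let $\mathcal C$ and $\mathcal A$ be the categories of semisimple objects in the two hearts. Up to the shifts just made, they are the categories $\mathcal C^{\mathbf c}\mathcal B^2$ and $\mathcal C^{\mathbf c}G_{\epsilon,s}$ of [L5].

Statement 1.1(a) now gives:

(a) *For $L\in\mathcal C$, the objects $C_u*L$ and $L*C_u$ lie in degrees $[-a,a]$. If $u\notin\mathbf c$, they lie in degrees $<a$.*

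It follows that $\bar D^{\le0}(\mathcal B^2)$ is closed under $*$. Hence $N\odot N'=H^0(N*N')$ is an associative product on the heart, and $H^0(S*S')=H^0S\odot H^0S'$ for $S,S'\in\bar D^{\le0}$. The product $\odot$ preserves $\mathcal C$, where it is the truncated convolution of [L5, 2.8].

**Proposition 2.2.** *For $L\in\mathcal C$, the object $\chi L$ lies in degrees $[0,2a]$, and $\chi(r^a)$ induces an isomorphism $H^0\chi L\to H^{2a}\chi L$.*

*Proof.* The object $\chi L$ is a sum of shifted simple objects. By 1.3(b), $\chi(r^i)$ induces $H^{a-i}\chi L\cong H^{a+i}\chi L$ for $i\geq0$. Let $K$ be a simple summand of these two objects. We must show that $i\le a$.

The inclusion $K[i-a]\to\chi L$ gives a nonzero morphism $\zeta K[i-a]\to L$. So $\zeta K$ has nonzero cohomology in some degree $\ge i-a$.

On the other hand, $\zeta K[-a-i]$ is a summand of $\zeta\chi L$, which lies in $\bar D^{\le2a}$ by 1.4(a) and 2.1(a). So $\zeta K\in\bar D^{\le a-i}$. Hence $i-a\le a-i$. ∎

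We define $\underline\chi:\mathcal C\to\mathcal A$ by $\underline\chi L=H^0\chi L$. (Lusztig's truncated induction is the isomorphic functor $H^{2a}\chi$.)

**Proposition 2.3.** *Every object of $\mathcal A$ is a summand of $\underline\chi L$ for some $L\in\mathcal C$.*

*Proof.* Let $A$ be unipotent with $\mathbf c_A=\mathbf c$. Choose $z\in\mathbf c$ such that $A$ is a constituent of $\chi C_z$, and choose $d$ as in 1.1(b). By 1.3(a), the composite
$$C_z[a]\hookrightarrow C_d*C_z\xrightarrow{r^a*1}C_d*C_z[2a]$$
is injective on perverse cohomology. Its target is a sum of shifted simple perverse sheaves, so it is a split injection. Consequently $\chi(r^a*1)$ is nonzero on the $A$-isotypic part of $\bigoplus_i{}^pH^i\chi(C_d*C_z)$.

Put $P={}^\epsilon C_z*C_d$. The isomorphism 1.2(b) carries $\chi(r^a*1)$ to $\chi(1*r^a)=\chi(r_P^a)$. Since $r$ is a natural transformation, $r_P$ respects a decomposition of $P$ into summands $C_w[k]$, and here $w\preceq\mathbf c$.

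So for some $w\preceq\mathbf c$, the sheaf $A$ occurs in two perverse cohomology sheaves of $\chi C_w$ whose degrees differ by $2a$. By 1.5 we have $w\in\mathbf c$. By 2.2, the corresponding degrees for $\chi Y_w$ are $0$ and $2a$. Thus $A[2a+\rho]$ is a summand of $\underline\chi Y_w$. ∎

**Lemma 2.4.** *Let $\Psi$ be a triangulated functor between categories $\bar D$ as in 2.1, with right adjoint $R$. Assume that for every semisimple $M$ in the heart, $RM\in\bar D^{\ge0}$ and $H^0RM$ is semisimple. Then $\Psi$ preserves $\bar D^{\le0}$. Moreover, for such $M$ and any $N$ in the heart of the source,*
$$\mathrm{Hom}(\mathrm{hd}\,H^0\Psi N,M)=\mathrm{Hom}(\mathrm{hd}\,N,H^0RM).$$

*Proof.* By dévissage $R$ preserves $\bar D^{\ge0}$, so $\Psi$ preserves $\bar D^{\le0}$. The two sides are then $\mathrm{Hom}(\Psi N,M)$ and $\mathrm{Hom}(N,RM)$. ∎

**2.5.** By 2.2 the lemma applies to $\zeta$. We define *truncated restriction* $\underline\zeta:\mathcal A\to\mathcal C$ by $\underline\zeta K=\mathrm{hd}\,H^0\zeta K$, and obtain
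$$\mathrm{Hom}(\underline\zeta K,L)=\mathrm{Hom}(K,\underline\chi L).\tag{a}$$
By 2.1(a) the lemma also applies to convolution on either side with $Y\in\mathcal C$. So for any $N$ in the heart,
$$\mathrm{hd}(N\odot Y)=(\mathrm{hd}\,N)\odot Y,\qquad\mathrm{hd}(Y\odot N)=Y\odot\mathrm{hd}\,N .$$
Passing to heads in $H^0(\beta_Y)$ therefore gives isomorphisms, natural in $K\in\mathcal A$ and $Y\in\mathcal C$,
$$\underline\beta_Y:\underline\zeta K\odot Y\xrightarrow{\sim}{}^\epsilon Y\odot\underline\zeta K,\qquad\underline\beta_{X\odot Y}=(1\odot\underline\beta_Y)(\underline\beta_X\odot1).\tag{b}$$
The last identity follows from 1.2(a). Indeed, $X\odot Y$ is obtained from $X*Y$ by perverse truncation and passage to isotypic parts, and these operations take place in $D_G(\mathcal B^2)$. By naturality, $\beta_{X*Y}$ and $\beta_{X\odot Y}$ induce the same map on $H^0$.

**2.6.** We show:

(a) *$\underline\zeta$ is the functor defined in [L5, 2.5], and $\underline\beta_Y^{-1}$ is the isomorphism defined in [L5, 2.9].*

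Frobenius preserves $D^\preceq$ and $D^\prec$. It therefore acts on the Hom spaces in $\bar D$ between mixed complexes, compatibly with adjunction. Suppose that $N,M$ lie in the heart and are pure complexes of weights $n,0$. Decomposing them into isotypic parts, we see that $\mathrm{Hom}(N,M)$ has weight $-n$.

Give $K\in\mathcal A$ and $M\in\mathcal C$ pure structures of weight $0$. Then $H^0\zeta K$ has weights $\le0$. Let $N$ be its subobject of weights $<0$. In our numbering, Lusztig's truncated restriction is $(H^0\zeta K)/N$, which is semisimple.

The space $\mathrm{Hom}(H^0\zeta K,M)=\mathrm{Hom}(K,\underline\chi M)$ has weight $0$, whereas $\mathrm{Hom}(N,M)$ has weights $>0$. So every morphism $H^0\zeta K\to M$ kills $N$, and $(H^0\zeta K)/N$ is the head. Finally, the isomorphism of [L5, 2.9] is by construction the one induced by $H^0(\beta_Y^{-1})$ on the same quotients as in 2.5(b). This proves (a).

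## 3. The composition $\underline\zeta\,\underline\chi$

**3.1.** Let $Y=Y_y$ with $y\in\mathbf c$. Then $Y^\vee[2a]=Y_{y^{-1}}$ lies in $\mathcal C$. Put
$$j=(r_Y^a*1)\,\mathrm{coev}:\ C_1\to Y*Y_{y^{-1}}.$$
For $N,M$ in the heart and $\psi:N\odot Y\to M$, define
$$\psi^\flat=(\psi\odot1)\circ H^0(1_N*j):\ N\to M\odot Y_{y^{-1}}.$$
For $v:N'\to N$ and $X\in\mathcal C$, the definition gives
$$(\psi(v\odot1))^\flat=\psi^\flat v,\qquad(1_X\odot\psi)^\flat=1_X\odot\psi^\flat.\tag{a}$$

Let $S,S'\in\bar D^{\le0}$, and let $\phi:S*Y\to S'$ have adjoint $\phi'$. Since $1_S*r_Y=r_{S*Y}$ and $r$ is natural, we have $(\phi*1)(1*j)=(r^a_{S'}*1)\phi'$. Hence
$$(H^0\phi)^\flat=H^0\big((r_{S'}^a*1)\,\phi'\big).\tag{b}$$
We deduce:

(c) *For $N,M\in\mathcal C$, the map $\psi\mapsto\psi^\flat$ is a bijection $\mathrm{Hom}(N\odot Y,M)\to\mathrm{Hom}(N,M\odot Y_{y^{-1}})$.*

Indeed, $M*Y^\vee$ lies in degrees $[0,2a]$. By (b), the map in question is the composite
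$$\mathrm{Hom}(N*Y,M)=\mathrm{Hom}(N,H^0(M*Y^\vee))\xrightarrow{r^a*1}\mathrm{Hom}(N,H^{2a}(M*Y^\vee)),$$
which is bijective by 1.3(a).

*For the rest of this section, $L$ is an object of $\mathcal C$.*

**Lemma 3.2.** *The maps $H^0(\kappa_y[2a])$ identify $\bigoplus_{y\in\mathbf c}{}^\epsilon Y_y\odot L\odot Y_{y^{-1}}$ with the head of $H^0(\zeta\chi L[2a])$.*

*Proof.* Fix $M\in\mathcal C$, and give $L,M$ pure structures of weight $0$. For a complex $P$ on $\mathcal B^4$ with constituents of the form $\mathbf L_u\boxtimes\mathbf L_v$, put
$$T(P)=\mathrm{Hom}(P\langle L\rangle[2a],M).$$
By 2.1(a), $T(C_u\boxtimes C_v[k])$ vanishes for $k>0$, and it vanishes for $k=0$ unless $u,v\in\mathbf c$. So $T$ is a left exact contravariant functor on complexes concentrated in perverse degree $2\nu$. Moreover $T(\Xi)=T(Q)$, where $Q={}^pH^{2\nu}(\Xi)[-2\nu]$. By 1.4(b), it suffices to prove that $T(\mathrm{hd}\,Q)=T(Q)$.

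The complex $Q$ has weights $\le0$. Let $Q'$ be its subobject of weights $<0$. Since $Q/Q'$ is semisimple, we have
$$T(Q/Q')\subset T(\mathrm{hd}\,Q)\subset T(Q).$$
The weight graded pieces of $Q'$ are sums of objects $V\otimes(C_u\boxtimes C_v)$, with $V$ a Frobenius module of negative weight. Since $C_u*L*C_v$ is pure of weight $0$, the space $T(Q')$ has weights $>0$. But by 2.2,
$$T(Q)=\mathrm{Hom}(\chi L[2a],\chi M)=\mathrm{Hom}\big(H^0(\chi L[2a]),H^0\chi M\big),$$
and this has weight $0$. So $T(Q)\to T(Q')$ is zero, and $T(Q/Q')=T(Q)$. ∎

Put $E=\underline\zeta\,\underline\chi L$ and let $\underline e:E\to L$ be the counit of 2.5(a). For $Y\in\mathcal C$ put
$$\underline\gamma_Y=(1\odot\underline e)\,\underline\beta_Y:\ E\odot Y\to{}^\epsilon Y\odot L .$$

**Proposition 3.3.** *The morphism*
$$(\underline\gamma_{Y_y}^{\,\flat})_{y\in\mathbf c}:\ E\to\bigoplus_{y\in\mathbf c}{}^\epsilon Y_y\odot L\odot Y_{y^{-1}}$$
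*is an isomorphism.*

*Proof.* Let $\iota:\underline\chi L\to\chi L$ and $q:H^0\zeta\underline\chi L\to E$ be the canonical morphisms. By the construction of 2.5(a), we have $\underline e\,q=H^0(e\circ\zeta\iota)$.

Let $Y=Y_y$ and consider
$$\phi=\gamma_Y\circ(\zeta\iota*1):\ \zeta\underline\chi L*Y\to{}^\epsilon Y*L .$$
Its adjoint is $\kappa_y\circ\zeta\iota$. Naturality of $\beta$ gives $H^0\phi=\underline\gamma_Y(q\odot1)$. Using 3.1(a),(b), and then the naturality of $\kappa_y$ with respect to $r_L^a:L\to L[2a]$, we obtain
$$\begin{aligned}\underline\gamma_Y^{\,\flat}\circ q&=H^0\big((1*r_L^a*1)\circ\kappa_y\circ\zeta\iota\big)\\&=H^0(\kappa_y[2a])\circ H^0\zeta\big(\chi(r_L^a)\circ\iota\big).\end{aligned}$$

By 2.2, $\chi(r_L^a)\circ\iota:\underline\chi L\to\chi L[2a]$ is a morphism in $\bar D^{\le0}$ that is an isomorphism on $H^0$. Since $\zeta$ preserves $\bar D^{\le0}$, the last factor above is an isomorphism. By 3.2, the family $(\underline\gamma_{Y_y}^{\,\flat}\circ q)_y$ therefore identifies the direct sum with the head of $H^0\zeta\underline\chi L$. That head is $E$. ∎

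**Corollary 3.4.** *For $N,X\in\mathcal C$, the map*
$$\mathrm{Hom}(N,X\odot E)\to\bigoplus_{y\in\mathbf c}\mathrm{Hom}(N\odot Y_y,\ X\odot{}^\epsilon Y_y\odot L),\qquad v\mapsto\big((1\odot\underline\gamma_{Y_y})(v\odot1)\big)_y,$$
*is bijective. The same holds with the factor $X$ omitted.*

*Proof.* Compose with the bijections 3.1(c). By 3.1(a), the result is $v\mapsto((1\odot\underline\gamma_{Y_y}^{\,\flat})v)_y$, which is bijective by 3.3. ∎

## 4. Equivalence with the $\epsilon$-centre

**4.1.** An object of the *$\epsilon$-centre* $\mathcal Z$ of $\mathcal C$ is a pair $(N,\theta)$. Here $N\in\mathcal C$, and $\theta$ is a family of isomorphisms $\theta_Y:N\odot Y\to{}^\epsilon Y\odot N$, natural in $Y\in\mathcal C$, such that
$$\theta_{X\odot Y}=(1\odot\theta_Y)(\theta_X\odot1).$$
Morphisms are the morphisms of $\mathcal C$ that commute with the $\theta_Y$. This is the definition of [L5, 6.2], written for the inverse isomorphisms. The tensor structure on $Y\mapsto{}^\epsilon Y$ is the one from 1.2. We check in 4.5 that, up to isomorphism, it does not depend on $s$.

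Since $\mathcal C$ is semisimple, $\odot$ is exact in each variable. So $\mathcal Z$ is abelian, with kernels and cokernels computed in $\mathcal C$. By 2.5(b) we have a functor
$$\Phi:\mathcal A\to\mathcal Z,\qquad K\mapsto(\underline\zeta K,\underline\beta).$$
By 2.6(a), it is the functor of [L5, 6.3].

**Theorem 4.2** (Lusztig). *For every $s\in\mathbf Z$, the functor $\Phi$ is an equivalence of categories.*

The proof is in 4.4.

**Lemma 4.3.** *For $(N,\theta)\in\mathcal Z$ and $L\in\mathcal C$, the map $u\mapsto\underline e\,u$ is a bijection*
$$\mathrm{Hom}_{\mathcal Z}((N,\theta),\Phi\underline\chi L)\to\mathrm{Hom}(N,L).$$

*Proof.* Let $t:N\to L$. By 3.4 and additivity in $Y$, there is a unique $u:N\to E$ in $\mathcal C$ such that
$$\underline\gamma_Y(u\odot1)=(1\odot t)\theta_Y\quad\text{for all }Y\in\mathcal C.\tag{a}$$
Any morphism $u$ in $\mathcal Z$ satisfies (a) with $t=\underline e\,u$. This proves injectivity.

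For surjectivity, let $u$ be defined by (a). We first show that $u$ is a morphism in $\mathcal Z$. For $X\in\mathcal C$, consider the morphisms
$$v_1=\underline\beta_X(u\odot1),\qquad v_2=(1\odot u)\theta_X$$
from $N\odot X$ to ${}^\epsilon X\odot E$. For every $Y\in\mathcal C$, equations 2.5(b) and (a) give
$$\begin{aligned}(1\odot\underline\gamma_Y)(v_1\odot1)&=\underline\gamma_{X\odot Y}(u\odot1\odot1)=(1\odot1\odot t)\,\theta_{X\odot Y},\\(1\odot\underline\gamma_Y)(v_2\odot1)&=(1\odot1\odot t)(1\odot\theta_Y)(\theta_X\odot1).\end{aligned}$$
The right-hand sides agree, so $v_1=v_2$ by 3.4. Thus $u$ is a morphism in $\mathcal Z$.

Now (a) holds for both $t$ and $\underline e\,u$. Hence $1_Y\odot(t-\underline e\,u)=0$ for all $Y\in\mathcal C$. By 1.1(b), each $z\in\mathbf c$ satisfies $Y_d\odot Y_z\ne0$ for some $d\in\mathbf c$. Therefore $t=\underline e\,u$. ∎

**4.4.** We prove Theorem 4.2. For $K\in\mathcal A$ and $L\in\mathcal C$, the composite
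$$\mathrm{Hom}(K,\underline\chi L)\xrightarrow{\ \Phi\ }\mathrm{Hom}_{\mathcal Z}(\Phi K,\Phi\underline\chi L)\longrightarrow\mathrm{Hom}(\underline\zeta K,L)$$
is the bijection 2.5(a). The second arrow is bijective by 4.3, so the first is bijective too. By 2.3, $\Phi$ is fully faithful.

Let $(N,\theta)\in\mathcal Z$. Applying 4.3 to the identity of $N$, we embed $(N,\theta)$ in $\Phi\underline\chi N$. The cokernel embeds in the same way in some $\Phi\underline\chi N'$. So $(N,\theta)$ is the kernel of a morphism $\Phi\underline\chi N\to\Phi\underline\chi N'$. By fullness this morphism is $\Phi(h)$ for some $h$. Since $\mathcal A$ is semisimple, $\Phi$ is exact, and $(N,\theta)\cong\Phi(\ker h)$. ∎

**4.5.** We show:

(a) *The tensor functor $F_0^*:\mathcal C\to\mathcal C$ is isomorphic to the identity.*

It follows that $\sigma^*\cong\alpha^*$ as tensor functors on $\mathcal C$. So $\mathcal Z$ does not depend on $s$, and for $\epsilon=1$ it is the usual centre. Statement (a) is a case of the known Frobenius semisimplicity of convolution (see [CHL]); we include a proof.

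Work over $\mathbf F_p$, choose $p^{1/2}$, and write $\{k\}=[k](k/2)$. Normalize $C_w$ to be $\bar{\mathbf Q}_l\{|w|\}$ on $\mathcal O_w$, and put $Y_w=C_w\{a\}$. The resulting isomorphisms $F_0^*Y_w\cong Y_w$ define an isomorphism of functors $F_0^*\cong\mathrm{id}$. It respects tensor structures provided that Frobenius acts trivially on the multiplicity space of each $C_z\{k\}$ in the perverse cohomology of $C_x*C_y$.

First let $P=C_{t_1}*\dots*C_{t_n}$, with the $t_i$ simple reflections. This is the direct image of $\bar{\mathbf Q}_l\{n\}$ from an iterated $\mathbf P^1$-bundle over $\mathcal B$, whose cohomology is spanned by cycles defined over $\mathbf F_p$. So Frobenius acts on $\mathbb H^i(\mathcal B^2,P)$ as the scalar $p^{i/2}$.

The graded pieces of the perverse filtration of $P$ have the form $\bigoplus_zV_{z,k}\otimes C_z\{k\}$, and the filtration splits over $\mathbf k$. Hence $V_{z,k}\otimes\mathbb H^i(\mathcal B^2,C_z\{k\})$ is a subquotient of the Frobenius module $\mathbb H^i(\mathcal B^2,P)$. For $i=-|z|-k$, the second factor is a line with eigenvalue $p^{i/2}$. So Frobenius acts trivially on $V_{z,k}$.

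Now take $P=P_x*P_y$, where $P_x,P_y$ come from reduced words for $x,y$. Then $C_x,C_y$ are summands of graded pieces of the perverse filtrations of $P_x,P_y$. These filtrations split over $\mathbf k$, so the multiplicity spaces of $C_x*C_y$ are subquotients of those of $P$. This proves (a).

**4.6.** Suppose that $s>0$ and let $F\in\Gamma$. By Lang's theorem, $\Gamma$ is a single $G$-orbit with stabilizer $G^F$. Taking the stalk at $F$ identifies equivariant perverse sheaves on $\Gamma$ with representations of $G^F$. Up to shift, the stalk of $\chi C_w$ is the intersection cohomology of the closed Deligne–Lusztig variety $\{B:(B,FB)\in\bar{\mathcal O}_w\}$. So $\mathcal A$ becomes the category $\mathrm{Rep}^{\mathbf c}(G^F)$ of sums of unipotent representations with cell $\mathbf c$, and Theorem 4.2 gives an equivalence
$$\mathrm{Rep}^{\mathbf c}(G^F)\xrightarrow{\sim}\mathcal Z .$$

## References

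[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BFO] R. Bezrukavnikov, M. Finkelberg and V. Ostrik, *Character D-modules via Drinfeld center of Harish-Chandra bimodules*, Invent. Math. 188 (2012), 589–620.

[CHL] M. A. de Cataldo, T. J. Haines and L. Li, *Frobenius semisimplicity for convolution morphisms*, arXiv:1602.00645.

[EW] B. Elias and G. Williamson, *Relative hard Lefschetz for Soergel bimodules*, arXiv:1607.03271.

[Et] A. Eteve, *Free monodromic Hecke categories and their categorical traces*, arXiv:2412.13323.

[ENO] P. Etingof, D. Nikshych and V. Ostrik, *On fusion categories*, Ann. Math. 162 (2005), 581–642.

[Gi] V. Ginzburg, *Admissible modules on a symmetric space*, Astérisque 173–174 (1989), 199–255.

[Gr] I. Grojnowski, *Character sheaves on symmetric spaces*, Ph.D. thesis, M.I.T., 1992.

[L1] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. Math. Studies 107, Princeton Univ. Press, 1984.

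[L2] G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Ser. 18, Amer. Math. Soc., 2003.

[L3] G. Lusztig, *Cells in affine Weyl groups and tensor categories*, Adv. Math. 129 (1997), 85–98.

[L4] G. Lusztig, *Truncated convolution of character sheaves*, Bull. Inst. Math. Acad. Sinica (N.S.) 10 (2015), 1–72.

[L5] G. Lusztig, *Unipotent representations as a categorical centre*, Represent. Theory 19 (2015), 211–235; arXiv:1401.2889.

[MV] I. Mirković and K. Vilonen, *Characteristic varieties of character sheaves*, Invent. Math. 93 (1988), 405–418.

[R] W. Reeves, *Unipotent representations and the categorical trace of Frobenius*, arXiv:2609.39721.

[Z] X. Zhu, *Tame categorical local Langlands correspondence*, arXiv:2504.07482.
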